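\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cov}{cov}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathscr R}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}

\title[A transfer theorem for $\Sigma^1_2$ counterparts]{A transfer theorem for the $\Sigma^1_2$ counterparts to statements that imply the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\Sigma^1_4$ sentence implies CH only if it implies that all reals are constructible from one real. Hence, for a large class of statements that imply CH, the $\Sigma^1_2$ counterpart implies that $\R\subseteq L[a]$ for some real $a$, however the classical implication is proved. Analogous theorems hold for $\mathfrak d$, $\cov(\mathcal M)$ and $\cov(\mathcal N)$. The result fails for $\Pi^1_4$ sentences, and the counterexample is the $\Sigma^1_2$ counterpart to a classical equivalent of CH about free sets.
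\end{abstract}

\maketitle

\section{Introduction}

Many equivalents of the Continuum Hypothesis (CH) say that a Euclidean space can be decomposed in some unexpected way. Sierpi\'nski showed, for example, that CH holds if and only if $\R^3$ is covered by three sets, the $i$th of which is finite on every line parallel to the $i$th axis. T\"ornquist and Weiss \cite{tw09,tw15} asked what happens to such a statement when the sets and functions in it are required to be $\Sigma^1_2$. For equivalences of Sierpi\'nski, Davies, Banach and Trzeciakiewicz, Komj\'ath, and Morayne, they found that it becomes equivalent to $\R\subseteq L$. An earlier result of this kind is due to Weitkamp \cite{weitkamp}. Steila \cite{steila} added algebraic examples, and Andretta and Notaro \cite{an} treated Sierpi\'nski's coverings in all dimensions.

These results are obtained one at a time, by reworking the classical proofs. In \cite{tw15} a pattern common to the proofs is described informally, as an account of why and when a CH equivalence has a $\Sigma^1_2$ counterpart. In this paper we prove a general theorem, which requires no knowledge of the classical proof.

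Let $S_0\subseteq\R^\omega$ and $S_1\subseteq\R\times\R^\omega$ be $\Sigma^1_1$. The associated \emph{Sierpi\'nski statement} says that there is a set $A\subseteq\R$, called a \emph{witness}, such that
\begin{enumerate}
\item[(A)] no sequence $\vec x\in A^\omega$ belongs to $S_0$;
\item[(C)] for every $y\in\R$ there is $\vec x\in A^\omega$ with $(y,\vec x)\in S_1$.
\end{enumerate}
The classical statements above can be put in this form (see \S\ref{s.statements}).

\begin{theorem}\label{t.transfer}
Let $\Phi$ be a Sierpi\'nski statement which implies CH, provably in ZFC. If $\Phi$ has a witness which is $\Sigma^1_2$ in a real parameter, then $\R\subseteq L[a]$ for some real $a$.
\end{theorem}

In this generality the real $a$ cannot be omitted, even if the witness is lightface (Remark \ref{r.parameter}). Theorem \ref{t.suslin} extends the result to witnesses that are projections of arbitrary trees.

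Behind Theorem \ref{t.transfer} is a fact about projective sentences. Adding CH to ZFC yields no new projective theorems, since CH can be forced without adding reals. Its negation does have a projective consequence, the $\Pi^1_4$ sentence $(\forall a)\,\R\nsubseteq L[a]$. We show that this sentence implies all the other $\Pi^1_4$ consequences. Call a generic extension \emph{$\Sigma^1_3$-absolute} if it satisfies the same $\Sigma^1_3$ statements with parameters from $V$ as $V$ does.

\begin{theorem}\label{t.conservation}
The following are equivalent:
\begin{enumerate}
\item $\R\nsubseteq L[a]$ for every real $a$.
\item Every extension by a countable support iteration of Sacks forcing is $\Sigma^1_3$-absolute.
\item CH fails in some $\Sigma^1_3$-absolute generic extension.
\end{enumerate}
Consequently ZFC${}+\neg$CH and ZFC${}+(1)$ prove the same $\Pi^1_4$ sentences. Equivalently, a $\Sigma^1_4$ sentence provably implies CH if and only if it provably implies $(\exists a)\,\R\subseteq L[a]$.
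\end{theorem}

We prove this for a class of $\sigma$-ideals, of which the countable sets are one instance. In particular, the $\Pi^1_4$ consequences of $\mathfrak d>\aleph_1$, of $\cov(\mathcal M)>\aleph_1$ and of $\cov(\mathcal N)>\aleph_1$ are axiomatized by the existence over every $L[a]$ of an unbounded, a Cohen and a random real, respectively.

For a single forcing step, the connection between $\Sigma^1_3$-absoluteness and transcendence over the models $L[a]$ is known; see Ikegami \cite{ikegami}, and Brendle and L\"owe \cite{bl} for the related regularity properties. For iterations the closest work is that of Zapletal \cite{z03,z08}; see also \cite{cp}. He shows that if a tame cardinal invariant can be forced to be less than $2^{\aleph_0}$, then it is so in the iterated Sacks model. This uses large cardinals in general, and holds in ZFC for a narrower class of invariants. We use his method of describing iterations by subsets of $\R^\alpha$, and Lemma \ref{l.strategy} is an effective form of a dichotomy of Kanovei and Zapletal \cite[\S5.1]{z08}. His theorem starts from an extension in which CH already fails. Here the starting model may satisfy CH, and sequences of increasing constructibility degree take the place of the counting argument.

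A Sierpi\'nski statement can say that the sections of a set are countable by providing functions that enumerate them. The informal pattern of \cite{tw15} also allows $\Sigma^1_2$ sets whose sections are merely countable. It turns out that no transfer theorem holds in that generality. Call $H\subseteq\R$ \emph{free} for $F\subseteq\R^2$ if $(r,s)\notin F$ for all distinct $r,s\in H$. By the free set theorem (see \cite{hajnal}), CH holds if and only if some $F$ with countable vertical sections has no infinite free set.

\begin{theorem}\label{t.free}
There is a ccc extension of $L$ in which both of the following hold:
\begin{enumerate}
\item $\R\nsubseteq L[a]$ for every real $a$.
\item There is a $\Sigma^1_2$ set $F\subseteq\R^2$ which has countable vertical sections and no infinite free set.
\end{enumerate}
In particular, the last sentence of Theorem \ref{t.conservation} is false with $\Pi^1_4$ in place of $\Sigma^1_4$.
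\end{theorem}

\section{Definitions and preliminaries}

We write $\RR$ for $2^\omega$, and identify it with $\R$ and the other usual uncountable spaces by $\Delta^1_1$ bijections. Pointclasses are lightface. Definable sets are reinterpreted by their definitions in other models. We use the absoluteness theorems of Mostowski and Shoenfield, and the fact that a set of reals is $\Sigma^1_2$ exactly when it is $\Sigma_1$ over the set $HC$ of hereditarily countable sets. See \cite{jech,moschovakis} for this background.

\subsection{Sierpi\'nski statements}\label{s.statements}

Countably many sets and graphs of functions can be coded by one set $A$. Countably many requirements of type (A), or of type (C), can be merged into one.

Type (A) expresses that a relation is single-valued, that a set is finite on each line of a given Borel family, or that a colouring has no monochromatic configuration of a given Borel kind. It also expresses that one of two functions is differentiable at each point, since a failure is witnessed by countably many points of the graphs. Type (C) expresses that some sets cover a space, that a function is total or onto, or that a set is uncountable. Countability of sections is expressed by enumerating functions. This accounts for the statements named in the introduction, where Davies' representation is taken for the single function $e^{xy}$.

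If $A$ is $\Sigma^1_2(b)$, then (A) is $\Pi^1_2(b)$ and (C) is $\Pi^1_3(b)$. So the existence of a witness which is $\Sigma^1_2$ in some real is a $\Sigma^1_4$ sentence.

\subsection{Suitable ideals}\label{s.ideals}

A \emph{suitable ideal} is a $\sigma$-ideal $I$ on $\RR$, with $\RR\notin I$, given by a definition for which ZFC proves the following. Sets in $I$ are called \emph{small}, and the others \emph{positive}.
\begin{enumerate}
\item[(I1)] $I$ is generated by analytic sets, and a fixed $\Pi^1_1$ formula in $c$ expresses that the analytic set with code $c$ is small.
\item[(I2)] Every positive analytic set has a positive Borel subset.
\item[(I3)] The forcing $\PP_I$ of positive Borel sets, ordered by inclusion, is proper.
\end{enumerate}
Smallness of an analytic set is absolute by (I1). The first reflection theorem (see \cite{hms}) says that a $\Sigma^1_1(z)$ set with a property that is $\Pi^1_1$ in the codes is contained in a $\Delta^1_1(z)$ set with that property. So every small $\Sigma^1_1(z)$ set is contained in a small $\Delta^1_1(z)$ set. Quantifying over indices of $\Delta^1_1(z)$ sets, we see that
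\begin{equation}\label{e.pi11}
\{(u,z): u\text{ belongs to a small }\Sigma^1_1(z)\text{ set}\}\text{ is }\Pi^1_1 .
\end{equation}

A real is \emph{quasi-generic} over an inner model $M$ if it belongs to no small analytic set coded in $M$. Being quasi-generic over $L[a]$ is a $\Pi^1_2(a)$ property. Let $\mathsf T_I$ be the $\Pi^1_4$ sentence
\begin{quote}
for every real $a$, every positive analytic set has an element which is quasi-generic over $L[a]$.
\end{quote}
Let $\cov^*(I)$ be the least number of small sets that cover some positive Borel set. As $L[a]$ has at most $\aleph_1$ reals, $\cov^*(I)>\aleph_1$ implies $\mathsf T_I$.

The following ideals are suitable (see \cite{kechris73,kechris77,z08}). By their homogeneity, $\mathsf T_I$ says just that over every $L[a]$ there is a real of the indicated kind. In the second row, $\omega^\omega$ is regarded as a co-countable subset of $\RR$.
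\[
\begin{array}{llll}
I & \PP_I & \cov^*(I) & \text{quasi-generic}\\ \hline
\text{countable} & \text{Sacks} & 2^{\aleph_0} & \text{not in }L[a]\\
\sigma\text{-bounded} & \text{Miller} & \mathfrak d & \text{unbounded}\\
\text{meagre} & \text{Cohen} & \cov(\mathcal M) & \text{Cohen}\\
\text{null} & \text{random} & \cov(\mathcal N) & \text{random}
\end{array}
\]
For the rest of this section, $I$ is a suitable ideal.

\subsection{Ascending sequences}

For $U\subseteq\RR^\alpha$ and $\beta\le\alpha$, let $U\res\beta=\{x\res\beta:x\in U\}$. A real $z$ \emph{counts} $\alpha<\omega_1$ if it computes a well-ordering of type $\alpha$. We then use this ordering to code sequences of length at most $\alpha$ by reals.

Suppose $z$ counts $\alpha$. We call $x\in\RR^\alpha$ \emph{ascending over $z$} if, for each $\beta<\alpha$, the real $x_\beta$ belongs to no small $\Sigma^1_1(z,x\res\beta)$ set. By \eqref{e.pi11} this is a $\Sigma^1_1(z)$ property of $x$, uniformly in any further parameter joined to $z$. We call $x$ \emph{ascending over $L[a]$} if each $x_\beta$ is quasi-generic over $L[a,x\res\beta]$. Such an $x$ is ascending over every $z\in L[a]$ that counts $\alpha$.

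A \emph{strategy for} $A\subseteq\RR^\alpha$ is a map $\sigma$ assigning to each $y\in\RR^{<\alpha}$ (a code for) a positive analytic set $\sigma(y)$, such that
\[
(\forall\beta<\alpha)\ x_\beta\in\sigma(x\res\beta)\quad\Longrightarrow\quad x\in A .
\]

\begin{lemma}\label{l.strategy}
Suppose $z$ counts $\alpha$, and $A\subseteq\RR^\alpha$ is a $\Sigma^1_1(z)$ set with an element that is ascending over $z$. Then there is a strategy for $A$. It has an absolute definition from $z$, which gives a strategy for $A$ in every inner model containing $z$ and in every generic extension of such a model.
\end{lemma}

\begin{proof}
We may assume that all elements of $A$ are ascending over $z$, by adding this clause to its definition. Consider $\beta\le\gamma\le\alpha$ and a $\Sigma^1_1(z)$ set $U\subseteq\RR^\gamma$ of sequences ascending over $z$. By recursion on $\gamma$ we define a map $\sigma_{U,\beta}$ from sequences with length in $[\beta,\gamma)$ to positive analytic sets, such that for $x\in\RR^\gamma$,
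\begin{equation}\label{e.strategy}
x\res\beta\in U\res\beta\ \wedge\ (\forall\delta\in[\beta,\gamma))\ x_\delta\in\sigma_{U,\beta}(x\res\delta)\quad\Longrightarrow\quad x\in U.
\end{equation}
Any value not specified below is $\RR$. There is nothing to do if $\beta=\gamma$, so let $\beta<\gamma$.

Suppose $\gamma=\delta+1$. On sequences of length less than $\delta$, use $\sigma_{U\res\delta,\beta}$. To $y\in U\res\delta$ assign the section $\{u:y^\frown u\in U\}$. This set is $\Sigma^1_1(z,y)$ and has an element that lies in no small $\Sigma^1_1(z,y)$ set, so it is positive.

Suppose $\gamma$ is a limit. Using $z$, choose canonically a cofinal sequence $\beta=\gamma_0<\gamma_1<\cdots$ in $\gamma$. Write $U$ as the projection of a $\Pi^0_1(z)$ set $E\subseteq\RR^\gamma\times\omega^\omega$, and for $t\in\omega^{<\omega}$ put
\[
U^t=\{x:(\exists w\supseteq t)\ (x,w)\in E\}.
\]
Along a sequence $x$ we define $t_0=\emptyset,t_1,\dots$ so that $x\res\gamma_n\in U^{t_n}\res\gamma_n$. Given $t_n$, let $t_{n+1}$ be its least one-term extension with $x\res\gamma_n\in U^{t_{n+1}}\res\gamma_n$. This depends only on $x\res\gamma_n$. On lengths in $[\gamma_n,\gamma_{n+1})$, use $\sigma_{W,\gamma_n}$ for $W=U^{t_{n+1}}\res\gamma_{n+1}$.

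If $x$ satisfies the hypothesis of \eqref{e.strategy}, then inductively all $t_n$ are defined. For each $n$ some $(x',w')\in E$ has $x'\res\gamma_n=x\res\gamma_n$ and $w'\supseteq t_n$. Since $E$ is closed, $(x,\bigcup_nt_n)\in E$, and so $x\in U$.

Now let $\sigma=\sigma_{A,0}$. Its value at $y$ is determined by the truth values of $\Sigma^1_1(z,y)$ statements, and these are absolute. The verification above can be carried out in each of the models in question.
\end{proof}

\subsection{Iterations}

Let $\PP_\kappa$ be the countable support iteration of $\PP_I$ of length $\kappa$; it is proper. A condition is a function $q$ on a countable subset of $\kappa$, where $q(\beta)$ is a $\PP_\beta$-name for a code of a positive Borel set. A generic filter $G$ gives a sequence $g=(g_\beta)_{\beta<\kappa}$ of reals. Each $g_\beta$ is quasi-generic over $V[G_\beta]$, where $G_\beta=G\cap\PP_\beta$, and
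\begin{equation}\label{e.filter}
q\in G\iff g_\beta\text{ is in the set coded by }q(\beta)^{G_\beta}\text{ for all }\beta\in\dom q .
\end{equation}
If $X\subseteq\kappa$ has order type $\alpha$, we regard $g\res X$ as an element of $\RR^\alpha$.

\begin{lemma}\label{l.condition}
If $A$ is as in Lemma \ref{l.strategy} and $X\subseteq\kappa$ has order type $\alpha$, then some condition forces $\dot g\res X\in A$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the strategy for $A$. For $\beta\in X$, let $q(\beta)$ name a positive Borel subset of $\sigma(\dot g\res(X\cap\beta))$. These inclusions persist to $V[G]$ by Shoenfield absoluteness. So if $q\in G$, then $g\res X$ follows $\sigma$.
\end{proof}

The next two lemmas are versions of standard facts.

\begin{lemma}\label{l.reading}
Let $p\in\PP_\kappa$ and let $\tau$ be a name for a real. There are $X\subseteq\kappa$, of countable order type $\alpha$, and an analytic $R\subseteq\RR^\alpha\times\RR$ such that:
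\begin{enumerate}
\item It is forced that if $(\dot g\res X,r)\in R$, then $p\in\dot G$ and $r=\tau$.
\item Some condition forces $\dot g\res X\in\dom R$.
\item For each $z$ that counts $\alpha$, some element of $\dom R$ is ascending over $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable $N\prec H_\theta$, with $\theta$ large, containing $\kappa,\PP_\kappa,p,\tau$. Let $X=N\cap\kappa$. Put $(x,r)\in R$ if there is an $N$-generic filter $H\subseteq\PP_\kappa\cap N$ which contains $p$, evaluates $\tau$ as $r$, and evaluates $(\dot g_\beta)_{\beta\in X}$ as $x$.

For (1), suppose $H$ witnesses $(g\res X,r)\in R$ in $V[G]$. We show by induction on $\beta\in X\cup\{\kappa\}$ that $H\cap\PP_\beta=G_\beta\cap N$. Let $q\in\PP_\beta\cap N$ and $\gamma\in\dom q$. Then $\gamma\in X$, and every digit of the code $q(\gamma)$ is decided by a condition in $H\cap\PP_\gamma\subseteq G_\gamma$. So $H$ and $G$ give this code the same value. Applying \eqref{e.filter} in $V[G]$, and in the extension of the collapse of $N$ by $H$, we get $q\in H\iff q\in G$. Thus $H=G\cap N$, which gives (1).

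Any $(N,\PP_\kappa)$-generic condition below $p$ witnesses (2). It also forces that $\dot g\res X$ is ascending over every ground model $z$ that counts $\alpha$. So (3) follows by $\Sigma^1_1$ absoluteness.
\end{proof}

\begin{lemma}\label{l.cov}
If $\kappa=(2^{\aleph_0})^+$, then $\PP_\kappa$ forces $\cov^*(I)>\aleph_1$.
\end{lemma}

\begin{proof}
Let $\beta<\kappa$. Lemma \ref{l.reading} assigns to each $p\in\PP_\beta$ one of $2^{\aleph_0}$ pairs $(X,R)$, and conditions with the same pair are compatible. So $\PP_\beta$ is $\kappa$-cc, and by the $\Delta$-system lemma so is $\PP_\kappa$. Hence, given a positive Borel set $B$ and $\aleph_1$ small analytic sets in $V[G]$, all of them are coded in one $V[G_\beta]$ with $\beta<\kappa$. By density, $g_\gamma\in B$ for some $\gamma\ge\beta$. This real avoids all the given small sets.
\end{proof}

\section{Results}

\subsection{Absoluteness and conservation}

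\begin{theorem}\label{t.main}
For a suitable ideal $I$, the following are equivalent:
\begin{enumerate}
\item $\mathsf T_I$.
\item Every extension by a countable support iteration of $\PP_I$ is $\Sigma^1_3$-absolute.
\item $\cov^*(I)>\aleph_1$ holds in some $\Sigma^1_3$-absolute generic extension.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(3)$ is Lemma \ref{l.cov}. For $(3)\Rightarrow(1)$, note that $\mathsf T_I$ holds in the extension and that each of its instances is $\Sigma^1_3$.

$(1)\Rightarrow(2)$. By Shoenfield's theorem, $\Sigma^1_3$ statements persist upwards. So suppose that $\psi$ is $\Sigma^1_2$ and $(\forall r)\,\psi(r,b)$ holds in $V$, while some $p\in\PP_\kappa$ forces $\neg\psi(\tau,b)$. Take $X$, $\alpha$ and $R$ from Lemma \ref{l.reading}. Choose a real $a$ which computes $b$ and counts $\alpha$, and such that $R$ is $\Sigma^1_1(a)$. If there is a real $c$ with $\omega_1^{L[c]}=\omega_1$, let $a$ compute such a $c$ as well.

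\begin{claim}
Some $x\in\dom R$ is ascending over $L[a]$ and satisfies $\omega_1^{L[a,x]}=\omega_1^{L[a]}$.
\end{claim}

\begin{proof}
By Lemma \ref{l.reading}(3), the set $\dom R$ has an element that is ascending over $a$. By absoluteness this also holds in $L[a]$.

Suppose first that $\omega_1^{L[a]}=\omega_1$. Let $\sigma$ be the strategy for $\dom R$. Using $\mathsf T_I$, choose recursively $x_\beta\in\sigma(x\res\beta)$ quasi-generic over $L[a,x\res\beta]$. Then $x$ is as required.

Otherwise $\omega_1^{L[c]}<\omega_1$ for all reals $c$, and so $\omega_1$ is inaccessible in $L[a]$. Then every condition of the iteration $\PP_\alpha$ of $L[a]$ belongs to an $L[a]$-generic filter in $V$. By Lemma \ref{l.condition}, applied in $L[a]$, we may choose the filter so that its generic sequence $x$ lies in $\dom R$. This sequence is ascending over $L[a]$, and $\omega_1^{L[a]}$ is preserved by properness.
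\end{proof}

Fix such an $x$, and choose $r\in L[a,x]$ with $(x,r)\in R$. Write $\psi(r,b)$ in the form ``there is $w$ such that $S(r,w,b)$ is well-founded'', where $S$ is a recursive assignment of trees on $\omega$. Since $\psi(r,b)$ is true, there is such a $w$ in $L[a,x]$. By the claim, the rank of $S(r,w,b)$ is less than some $\eta<\omega_1^{L[a]}$. Take $z\in L[a]$ which computes $a$ and counts $\eta$, and put
\[
A=\{x':(\exists r',w')\ (x',r')\in R\ \wedge\ S(r',w',b)\text{ has a rank function into }\eta\}.
\]
This set is $\Sigma^1_1(z)$. It contains $x$, which is ascending over $z$. By Lemma \ref{l.condition}, some $q\in\PP_\kappa$ forces $\dot g\res X\in A$. By Lemma \ref{l.reading}(1), $q$ forces both $p\in\dot G$ and $\psi(\tau,b)$. This is a contradiction.
\end{proof}

\begin{corollary}\label{c.conservation}
For every suitable ideal $I$, the theories ZFC${}+\cov^*(I)>\aleph_1$ and ZFC${}+\mathsf T_I$ prove the same $\Pi^1_4$ sentences.
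\end{corollary}

\begin{proof}
The first theory proves $\mathsf T_I$. Suppose it proves $(\forall b)\,\theta(b)$, where $\theta$ is $\Sigma^1_3$, and assume $\mathsf T_I$. For each real $b$, the statement $\theta(b)$ is forced by the iteration of Lemma \ref{l.cov}. By Theorem \ref{t.main} it is true.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.transfer} and \ref{t.conservation}]
For the ideal of countable sets, Theorem \ref{t.main} and Corollary \ref{c.conservation} give Theorem \ref{t.conservation}. By \S\ref{s.statements}, the existence of a witness for $\Phi$ which is $\Sigma^1_2$ in a real is a $\Sigma^1_4$ sentence. It provably implies CH, so Theorem \ref{t.transfer} follows.
\end{proof}

\subsection{Suslin witnesses}

The final remark of \cite{tw15} concerns witnesses higher up in the projective hierarchy. The next theorem applies to every witness that is the projection $p[T]$ of a tree. It also limits how far the reals can be from $L[T]$.

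\begin{theorem}\label{t.suslin}
Let $\Phi$ be a Sierpi\'nski statement which implies CH, provably in ZFC. Suppose $T$ is a tree on $2\times\lambda$ and $p[T]$ is a witness for $\Phi$. Then there is $\alpha<\omega_1^{L[T]}$ such that no $u\in\RR^\alpha$ satisfies
\begin{equation}\label{e.chain}
u_\beta\notin L[T,u\res\beta]\quad\text{for all }\beta<\alpha .
\end{equation}
In particular, $\R\subseteq L[T,a]$ for some real $a$.
\end{theorem}

\begin{proof}
Let $M=L[T]$, and let $I$ be the ideal of countable sets. We may assume that $\lambda$ is an infinite cardinal. Combining $T$ with trees for $S_0$ and $S_1$, we obtain in $M$ a tree $T_0$ on $\lambda$ and a tree $T_1$ on $2\times\lambda$ with the following property. In every model containing $M$, (A) holds for $p[T]$ if and only if $T_0$ is well-founded, and (C) holds if and only if $p[T_1]=\RR$.

The iteration of Lemma \ref{l.cov}, computed in $M$, forces $\neg$CH and hence $\neg\Phi$. As $T_0$ is well-founded, some condition $p$ forces over $M$ that some real $\tau$ is not in $p[T_1]$. Working in $M$, take $X,\alpha,R$ from Lemma \ref{l.reading}. Let $z\in M$ count $\alpha$ and make $R$ a $\Sigma^1_1(z)$ set, and let $\sigma$ be the strategy for $\dom R$.

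Suppose $u\in V$ satisfies \eqref{e.chain}. We define $x\in\RR^\alpha$ by recursion, with $x\res\beta\in L[T,u\res\beta]$. Let $h_\beta$ be the least continuous injection of $\RR$ into $\sigma(x\res\beta)$ in the canonical well-ordering of $L[T,u\res\beta]$, and let $x_\beta=h_\beta(u_\beta)$. Then $x\in\dom R$, and $x_\beta\notin L[T,u\res\beta]\supseteq L[T,x\res\beta]$. Choose $r$ with $(x,r)\in R$. Since (C) holds in $V$, we have $r\in p[T_1]$.

For $e:\omega\to\lambda$, let $T^e=\{(s,t):(s,e\circ t)\in T_1\}$. This is a tree on $2\times\omega$, and $p[T^e]\subseteq p[T_1]$ in every model. Consider the statement
\begin{equation}\label{e.collapse}
\text{some }(x',r')\in R\text{ has }r'\in p[T^e]\text{ and }x'\text{ ascending over }(z,T^e).
\end{equation}
If $e$ is generic over $V$ for the collapse of $\lambda$, then $(x,r)$ witnesses \eqref{e.collapse}. Indeed, $e$ is onto, so $r\in p[T^e]$. Moreover, every countable $\Sigma^1_1(z,T^e,x\res\beta)$ set is contained in $L[T,x\res\beta][e]$, and by genericity the reals of $V$ in this model belong to $L[T,x\res\beta]$.

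Now \eqref{e.collapse} is a $\Sigma^1_1(z)$ property of $T^e$, and the map $e\mapsto T^e$ is continuous and coded in $M$. So the existence of an $e$ satisfying \eqref{e.collapse} is equivalent to the ill-foundedness of a tree in $M$. Hence there is such an $e$ in $M$. By Lemma \ref{l.condition} in $M$, some condition forces that $(\dot g\res X,r')\in R$ for some $r'\in p[T^e]$. It therefore forces $p\in\dot G$ and $\tau\in p[T_1]$, a contradiction.

Finally, if no $L[T,a]$ contained all reals, then a sequence satisfying \eqref{e.chain} could be chosen by recursion.
\end{proof}

For a lightface $\Sigma^1_2$ witness we can use the Shoenfield tree, so that $L[T]=L$. If every real has a sharp, the theorem applies to $\Sigma^1_3$ witnesses by means of the Martin--Solovay tree.

\begin{remark}\label{r.parameter}
The conclusion of Theorem \ref{t.transfer} cannot be improved to $\R\subseteq L$ for lightface witnesses. Call a triple of subsets of $\R^3$ \emph{sparse} if the $i$th set is finite on each line parallel to the $i$th axis. Consider the statement that there are a sparse triple $\vec A$ and sparse triples $\vec B_v$, for $v\in\R^3$, such that for all $v,w\in\R^3$ either $\vec A$ covers $v$ or $\vec B_v$ covers $w$. This is a Sierpi\'nski statement, and by Sierpi\'nski's theorem it is equivalent to CH. Let $\vec A$ and $\vec B_v$ be the canonical coverings of $\R^3\cap L$ and $\R^3\cap L[v]$; they are $\Sigma^1_2$, uniformly in $v$. If $s$ is a Sacks real over $L$, they form a witness in $L[s]$, because there $v\notin L$ implies $L[v]=L[s]$.

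Nor is there a general converse. The existence of a truth predicate for second order arithmetic is a Sierpi\'nski statement which is provable in ZFC. Its conjunction with Sierpi\'nski's covering statement is equivalent to CH and never has a projective witness.
\end{remark}

\subsection{Free sets}

We turn to Theorem \ref{t.free}. We shall add to $L$ an $\omega_1$-sequence of reals whose countable initial segments represent all constructibility degrees of reals, and form a set which is $\Pi_1$ over $HC$. The forcing is a version of Abraham's iteration \cite{abraham} of Jensen's forcing \cite{jensen}. We present it by compact sets and splitting systems, in the manner of Kanovei \cite{kanovei} and Kanovei and Lyubetsky \cite{kl}, and prove all the properties we need.

Work in $L$. Compact sets are handled through countable codes, and a subset of $\RR^\alpha$ is identified with its preimage in any longer power of $\RR$. If $U,W\subseteq\RR^\alpha$, $\beta\le\alpha$ and $W\res\beta\subseteq U\res\beta$, we define the \emph{amalgam}
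\[
U\wedge_\beta W=\{x\in U:x\res\beta\in W\res\beta\}.
\]
Its restriction to $\beta$ is $W\res\beta$. For $0<\alpha<\omega_1$, a \emph{system on $\alpha$} is a countable family $\UU$ of non-empty compact subsets of $\RR^\alpha$, with $\RR^\alpha\in\UU$, such that:
\begin{enumerate}
\item[(S1)] $\UU$ is closed under amalgams.
\item[(S2)] If $E\subseteq\RR^\alpha$ is closed, then each $U\in\UU$ has a subset in $\UU$ which is contained in $E$ or disjoint from $E$.
\item[(S3)] For $U\in\UU$ and $\beta<\alpha$ there are $n\in\omega$ and $U_0,U_1\subseteq U$ in $\UU$ such that $U_0\res\beta=U_1\res\beta$, and $x_\beta(n)=e$ for all $x\in U_e$.
\end{enumerate}
We order $\UU$ by inclusion. Let $N$ be a countable transitive model of ZFC without power set in which $\UU$ and $\alpha$ are countable. A point $x\in\RR^\alpha$ is \emph{$N$-generic} if $\{U\in\UU:x\in U\}$ is an $N$-generic filter. We then write $\tau[x]$ for the value of a name $\tau\in N$.

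\begin{lemma}\label{l.step}
For $\UU$ and $N$ as above there is a countable family $\KK$ of non-empty compact subsets of $\RR^\alpha$ with the following properties. Here $Y=\bigcup\KK$, and $\UU^+$ is the closure of $\UU\cup\KK$ under amalgams.
\begin{enumerate}
\item Every $x\in Y$ is $N$-generic, and for each $\beta<\alpha$ some $y\in Y$ first differs from $x$ at $\beta$.
\item Suppose $x,y\in Y$ first differ at $\beta$, and $\tau\in N$ is a name for a real. Then $\tau[y]\ne x_\beta$. If $\tau[x]=\tau[y]$, then $\tau[x]\in L[x\res\beta]$.
\item $\KK$ satisfies (S3), and every non-empty relatively open subset of a member of $\KK$ contains a member of $\KK$.
\item Every member of $\UU^+$ contains a member of $\KK$.
\end{enumerate}
Clauses (1) and (2) hold in all generic extensions of $L$.
\end{lemma}

\begin{proof}
For $\beta<\alpha$, let $\UU^{(\beta)}=\{(U,W)\in\UU^2:U\res\beta=W\res\beta\}$, ordered coordinatewise. A \emph{scheme} is a finite family $(U_i)_{i\in J}$ in $\UU$, together with a symmetric map $d:J^2\to\alpha+1$, such that $d(i,j)=\alpha$ exactly when $i=j$, and
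\[
d(i,k)\ge\min\{d(i,j),d(j,k)\},\qquad U_i\res d(i,j)=U_j\res d(i,j).
\]
We use three operations on schemes.

\emph{Shrinking.} Given $W\subseteq U_i$ in $\UU$, replace every $U_j$ by $U_j\wedge_{d(i,j)}W$. To see that the result is a scheme, fix $j$ and $k$. If $d(j,k)\le d(i,j),d(i,k)$, then both new sets restrict to $W\res d(j,k)$. Otherwise $d(i,j)=d(i,k)<d(j,k)$, and the same condition has been imposed on the two equal restrictions. By shrinking twice, we can replace $(U_i,U_j)$ by any extension of it in $\UU^{(d(i,j))}$.

\emph{Doubling at $\beta<\alpha$.} Replace each $i$ by two \emph{children} $(i,0)$ and $(i,1)$, both carrying $U_i$. Let $d((i,e),(j,e'))$ be $d(i,j)$ if $e=e'$, and $\min\{d(i,j),\beta\}$ otherwise.

\emph{Grafting.} Given $i$, $\beta<\alpha$ and $U\in\UU$ with $U_i\res\beta\subseteq U\res\beta$, add a new index $j$ without a parent. Put $U_j=U\wedge_\beta U_i$ and $d(j,k)=\min\{d(i,k),\beta\}$ for $k\in J$.

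Let $(\beta_n)$ list each $\beta<\alpha$ infinitely often. Fix a metric on $\RR^\alpha$, an enumeration of $\UU$, and enumerations of the dense open subsets of $\UU$ and of each $\UU^{(\beta)}$ that belong to $N$. We build schemes on disjoint index sets $J_n$, starting with the single set $\RR^\alpha$. To pass to $J_{n+1}$, first double at $\beta_n$. Next, graft wherever possible for an index of the doubled scheme, one of $\beta_0,\dots,\beta_n$, and one of the first $n$ members of $\UU$. Finally, shrink until each $U_i$ has diameter less than $2^{-n}$ and lies in the first $n$ dense open subsets of $\UU$, and each pair $(U_i,U_j)$ with $i\ne j$ lies in the first $n$ dense open subsets of $\UU^{(d(i,j))}$.

A \emph{branch} from $i\in J_n$ is a sequence $(i_m)_{m\ge n}$ in which $i_n=i$ and $i_{m+1}$ is a child of $i_m$. It is given by a sequence of binary digits, and it determines the unique point of $\bigcap_mU_{i_m}$. Let $K_i$ be the compact set of points determined by branches from $i$, and let $\KK$ consist of all the $K_i$. The description by branches remains valid in generic extensions. Appending the same digits to two indices leaves $d$ unchanged, and so
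\begin{equation}\label{e.proj}
K_i\res d(i,j)=K_j\res d(i,j)\qquad(i,j\in J_n).
\end{equation}

The sets along a branch generate an $N$-generic filter. By (S2), this filter is $\{U:x\in U\}$ for the point $x$ of the branch. So every $x\in Y$ is $N$-generic.

Consider branches $(i_m)$ and $(j_m)$ with $i_m\neq j_m$ for large $m$, and let $x$ and $y$ be their points. The ordinals $d(i_m,j_m)$ do not increase, so they have an eventual value $\beta<\alpha$. Then $x\res\beta=y\res\beta$, and the pairs $(U_{i_m},U_{j_m})$ meet every dense open subset of $\UU^{(\beta)}$ in $N$. Let $\tau\in N$ be a name for a real.

Given $(U,W)\in\UU^{(\beta)}$, take $n,U_0,U_1$ from (S3), and let $W'\subseteq W\wedge_\beta U_0$ force $\tau(n)=e$ for some $e$. Then $(U_{1-e}\wedge_\beta W',W')$ extends $(U,W)$. By density, $\tau[y]\ne x_\beta$. Taking for $\tau$ the name of the $\beta$th coordinate, we see that
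\begin{equation}\label{e.first}
x\text{ and }y\text{ first differ at }\beta=\min_m d(i_m,j_m).
\end{equation}

Now suppose $\tau[x]=\tau[y]$. Say that a pair \emph{disagrees} if its two sets force different values of some $\tau(n)$. By genericity there is $(U,W)\in\UU^{(\beta)}$, with $x\in U$, which has no disagreeing extension. We claim that
\[
\tau[x](n)=e\iff\text{some }U'\subseteq U\text{ in }\UU\text{ forces }\tau(n)=e\text{ and has }x\res\beta\in U'\res\beta .
\]
The forward direction is clear. Suppose $U'$ is as on the right, but $\tau[x](n)=1-e$. By (S2) and the genericity of $x$, some $U''\subseteq U$ forces $\tau(n)=1-e$ and has $U''\res\beta\subseteq U'\res\beta$. Let $W'\subseteq W\wedge_\beta U''$ decide $\tau(n)$. Then one of $(U'\wedge_\beta W',W')$ and $(U''\wedge_\beta W',W')$ disagrees, which is impossible. The claim gives $\tau[x]\in L[x\res\beta]$, and (2) is proved.

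Given a branch from $i$ and $\beta<\alpha$, change a single digit, at a step $n$ with $\beta_n=\beta$. From then on, $d$ has the value $\beta$ along the two branches. With \eqref{e.first}, this completes the proof of (1). By \eqref{e.proj}, the members of $\KK$ sufficiently far along these two branches witness (S3) for $K_i$ and $\beta$. The rest of (3) holds because the diameters tend to $0$.

For (4), call a non-empty set $U$ \emph{full} if, whenever $K\in\KK$, $\beta\le\alpha$ and $K\res\beta\subseteq U\res\beta$, there is $K'\in\KK$ with $K'\subseteq U$ and $K'\res\beta\subseteq K\res\beta$. The case $\beta=\alpha$ is trivial. By the case $\beta=0$, it suffices to show that all members of $\UU^+$ are full.

Let $U\in\UU$ and $K_i\res\beta\subseteq U\res\beta$. By (S2) and genericity, $U_{i_m}\res\beta\subseteq U\res\beta$ for all large $m$ along a branch from $i$. So some graft produces an index $j$ with $U_j\subseteq U$ and $d(j,i')=\beta$ for a descendant $i'$ of $i$. By \eqref{e.proj} we can take $K'=K_j$.

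Next let $K_i\res\beta\subseteq K_j\res\beta$. Choose $x\in K_i$ and $y\in K_j$ with $x\res\beta=y\res\beta$, and indices $i',j'$ of a common level on their branches from $i$ and $j$. By \eqref{e.first} we have $d(i',j')\ge\beta$, so we can take $K'=K_{j'}$.

Finally, let $U$ and $W$ be full, and suppose $K\res\beta\subseteq(U\wedge_\gamma W)\res\beta$. If $\beta\ge\gamma$, the set $K'$ given by the fullness of $U$ is contained in the amalgam. If $\beta<\gamma$, first take $K'\subseteq W$ with $K'\res\beta\subseteq K\res\beta$, and then $K''\subseteq U$ with $K''\res\gamma\subseteq K'\res\gamma$. Then $K''$ is as required.
\end{proof}

We now define increasing systems $\UU_\xi$ on $\xi$, for $0<\xi<\omega_1$. Let $\UU_1$ consist of the non-empty clopen subsets of $\RR$. Given $\UU_\xi$, let $N_\xi$ be the least $L_\delta$ which satisfies ZFC without power set and in which $\xi$ and the construction so far are hereditarily countable. Obtain $\KK_\xi$, $Y_\xi$ and $\UU_\xi^+$ from the proof of Lemma \ref{l.step}, always making the $<_L$-least choice. Put
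\[
\UU_{\xi+1}=\{U\times B:U\in\UU_\xi^+,\ B\subseteq\RR\text{ non-empty and clopen}\},
\]
and take unions at limits.

Property (S1) is clearly preserved. For $\xi>1$, consider the sets $K\times B$, where $K\in\KK_\eta$ for some $\eta<\xi$ and $B$ is a non-empty basic clopen box in $\RR^{[\eta,\xi)}$. They belong to $\UU_\xi$, and they are dense in it by Lemma \ref{l.step}(4). So (S2) and (S3) follow from Lemma \ref{l.step}(3). The map $\xi\mapsto\KK_\xi$ is $\Sigma_1$ over $L_{\omega_1}$. Our forcing is $\JJ=\bigcup_\xi\UU_\xi$, ordered by inclusion.

\begin{lemma}\label{l.ccc}
$\JJ$ is ccc, and each $\KK_\xi$ is predense in $\JJ$.
\end{lemma}

\begin{proof}
Let $D\in N_\xi$ be predense in $\UU_\xi$. Every member of $\UU_{\xi+1}$ contains a set $K\times B$ with $K\in\KK_\xi$. By Lemma \ref{l.step}(1), $K$ is covered by the countably many closed sets in $D$. By the Baire category theorem and Lemma \ref{l.step}(3), one of them contains some $K'\subseteq K$ from $\KK_\xi$. Thus $D$ is predense in $\UU_{\xi+1}$. By induction it is predense in all later systems, and so in $\JJ$. This applies in particular to $\KK_\xi\in N_{\xi+1}$, which is predense in $\UU_{\xi+1}$.

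Let $A\subseteq\JJ$ be a maximal antichain. Collapse a countable elementary submodel of $L_{\omega_2}$ containing $A$ to some $L_\delta$, and let $\xi$ be the image of $\omega_1$. Then $A\cap\UU_\xi\in L_\delta$ is predense in $\UU_\xi$. Since $\xi$ is countable in $N_\xi$ but not in $L_\delta$, we have $L_\delta\subseteq N_\xi$. So $A\cap\UU_\xi$ is predense in $\JJ$, and hence equals $A$.
\end{proof}

Let $G\subseteq\JJ$ be generic over $L$. By compactness and (S2), $\bigcap G$ consists of one point $g\in\RR^{\omega_1}$, and $G=\{U\in\JJ:g\in U\}$. By Lemma \ref{l.ccc}, $g\res\xi\in Y_\xi$ for all $\xi$. By the ccc, each real of $L[g]$ has the form $\tau[g\res\xi]$, with $\tau\in N_\xi$ a $\UU_\xi$-name, for club many $\xi$.

\begin{lemma}\label{l.degrees}
The following hold in $L[g]$.
\begin{enumerate}
\item $g_\beta\notin L[g\res\beta]$ for all $\beta<\omega_1$.
\item For each real $r$ there is $\beta<\omega_1$ with $L[r]=L[g\res\beta]$.
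\item The set $Z=\{g\res\beta:\beta<\omega_1\}$ is $\Pi_1$ over $HC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $g_\beta\in L_\eta[g\res\beta]$ for some countable $\eta$, and so $g_\beta=f(g\res\beta)$ for a Borel function $f$ coded in $L$. Take $\xi>\beta$ with the code in $N_\xi$. There is a name $\tau\in N_\xi$ with $\tau[y]=f(y\res\beta)$ for all $N_\xi$-generic $y$. Choose $y\in Y_\xi$ which first differs from $g\res\xi$ at $\beta$. Then $\tau[y]=g_\beta$, contrary to Lemma \ref{l.step}(2).

(2) Let $\beta$ be least with $r\in L[g\res\beta]$, and write $r=\tau[g\res\xi]$ with $\xi>\beta$. By $\Sigma^1_1$ absoluteness there is $y\in Y_\xi\cap L[r]$ with $\tau[y]=r$. By Lemma \ref{l.step}(2) and the minimality of $\beta$, we have $y\res\beta=g\res\beta$. So $g\res\beta\in L[r]$.

(3) It suffices to show that $y\in\RR^\beta$ equals $g\res\beta$ if and only if $y\in Y_\xi\res\beta$ for all countable $\xi>\beta$. We know the forward direction. Suppose that $y$ satisfies the condition, but first differs from $g$ at $\gamma<\beta$. Write $y_\gamma=\tau[g\res\xi]$ with $\xi>\beta$, and extend $y$ to some $x\in Y_\xi$. Then $\tau[g\res\xi]=x_\gamma$, contrary to Lemma \ref{l.step}(2).
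\end{proof}

\begin{proof}[Proof of Theorem \ref{t.free}]
Work in $L[g]$. By Lemma \ref{l.degrees}(1) and (2), no $L[a]$ contains all reals.

Regard a sequence $y\in\RR^\beta$ as a subset of $\beta\times\omega$. For a real $r$, let $\rho(r)$ be the least $\delta$ such that $r\in L_\delta[y]$ for some $y\in Z\cap L_\delta[r]$. By Lemma \ref{l.degrees}(2), $\rho(r)$ exists and is countable. Fix $\gamma(r)$ such that $g\res\gamma(r)$ is such a $y$. We have
\[
\delta\le\rho(r)\iff(\forall\varepsilon<\delta)(\forall y\in L_\varepsilon[r])\ \big(y\notin Z\ \vee\ r\notin L_\varepsilon[y]\big).
\]
By Lemma \ref{l.degrees}(3), this relation is $\Sigma_1$ over $HC$. Define
\[
(r,s)\in F\iff(\exists\delta\le\rho(r))(\exists y\in\RR^{<\omega_1}\cap L_\delta[r])(\exists\gamma\le\dom y)\ s\in L_\delta[y\res\gamma].
\]
Then $F$ is $\Sigma_1$ over $HC$, hence $\Sigma^1_2$, and its vertical sections are countable.

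If $\rho(s)\le\rho(r)$ and $\gamma(s)\le\gamma(r)$, then $(r,s)\in F$, as witnessed by $\delta=\rho(r)$, $y=g\res\gamma(r)$ and $\gamma=\gamma(s)$. Every infinite sequence of distinct reals has an infinite subsequence on which both $\rho$ and $\gamma$ are non-decreasing. So $F$ has no infinite free set.

For the last assertion, fix the $\Sigma^1_2$ definition of $F$. That all its vertical sections are countable is $\Pi^1_4$, and that it has no infinite free set is $\Pi^1_3$. The conjunction is a $\Pi^1_4$ sentence which provably implies CH, and which holds in $L[g]$.
\end{proof}

\begin{remark}
By Theorem \ref{t.transfer}, the sections of $F$ cannot be enumerated by a $\Sigma^1_2$ function in $L[g]$, even with a real parameter. So the two ways of stating countability, which give equivalent $\Sigma^1_2$ counterparts for Sierpi\'nski's covering of the plane \cite{tw15}, do not do so in general.

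We leave two questions open. The ideal of Laver forcing does not satisfy (I1). Are the $\Pi^1_4$ consequences of $\mathfrak b>\aleph_1$ nevertheless axiomatized by the existence of dominating reals over every $L[a]$? And are the $\Pi^1_4$ consequences of $2^{\aleph_0}>\aleph_2$ axiomatized over ZFC by a single $\Pi^1_4$ sentence?
\end{remark}

\begin{thebibliography}{99}

\bibitem{abraham} U. Abraham, \emph{A minimal model for $\neg$CH: iteration of Jensen's reals}, Trans. Amer. Math. Soc. \textbf{281} (1984), 657--674.

\bibitem{an} A. Andretta and L. Notaro, \emph{The breadth of constructibility degrees and definable Sierpi\'nski's coverings}, arXiv:2408.10182.

\bibitem{bl} J. Brendle and B. L\"owe, \emph{Solovay-type characterizations for forcing-algebras}, J. Symbolic Logic \textbf{64} (1999), 1307--1323.

\bibitem{cp} K. Ciesielski and J. Pawlikowski, \emph{The Covering Property Axiom, CPA}, Cambridge University Press, 2004.

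\bibitem{hajnal} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. \textbf{50} (1961), 123--128.

\bibitem{hms} L. Harrington, D. Marker and S. Shelah, \emph{Borel orderings}, Trans. Amer. Math. Soc. \textbf{310} (1988), 293--302.

\bibitem{ikegami} D. Ikegami, \emph{Forcing absoluteness and regularity properties}, Ann. Pure Appl. Logic \textbf{161} (2010), 879--894.

\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{jensen} R. Jensen, \emph{Definable sets of minimal degree}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 122--128.

\bibitem{kanovei} V. Kanovei, \emph{On non-wellfounded iterations of the perfect set forcing}, J. Symbolic Logic \textbf{64} (1999), 551--574.

\bibitem{kl} V. Kanovei and V. Lyubetsky, \emph{On the significance of parameters and the projective level in the Choice and Comprehension axioms}, arXiv:2407.20098.

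\bibitem{kechris73} A. S. Kechris, \emph{Measure and category in effective descriptive set theory}, Ann. Math. Logic \textbf{5} (1973), 337--384.

\bibitem{kechris77} A. S. Kechris, \emph{On a notion of smallness for subsets of the Baire space}, Trans. Amer. Math. Soc. \textbf{229} (1977), 191--207.

\bibitem{moschovakis} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{steila} S. Steila, \emph{Some algebraic equivalent forms of $\R\subseteq L$}, arXiv:1601.04433.

\bibitem{tw09} A. T\"ornquist and W. Weiss, \emph{Definable Davies' theorem}, Fund. Math. \textbf{205} (2009), 77--89.

\bibitem{tw15} A. T\"ornquist and W. Weiss, \emph{The $\Sigma^1_2$ counterparts to statements that are equivalent to the Continuum Hypothesis}, J. Symbolic Logic \textbf{80} (2015), 1075--1090; arXiv:1201.0382.

\bibitem{weitkamp} G. Weitkamp, \emph{The $\Sigma^1_2$ theory of axioms of symmetry}, J. Symbolic Logic \textbf{54} (1989), 727--734.

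\bibitem{z03} J. Zapletal, \emph{Isolating cardinal invariants}, J. Math. Log. \textbf{3} (2003), 143--162.

\bibitem{z08} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
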